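# Concentration of measure for non-linear random matrices with subgaussian entries and applications to deep neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove dimension-free concentration for all Lipschitz functions of the feature matrix of a neural network whose data and weights have independent subgaussian entries. These inputs need not have such a property themselves, and weights may be shared between layers. For independent layers we also make the dependence on the depth explicit, and we bound the variance assuming only four moments.

## 1. Introduction

The use of concentration of measure in the spectral theory of random matrices goes back to Guionnet and Zeitouni [9], and it comes in two versions. If the entries satisfy a log-Sobolev inequality, all Lipschitz functions of the matrix concentrate. If the entries are only independent and bounded, Talagrand's inequality [18] covers the convex ones.

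The feature matrices of neural networks, studied for instance in [2, 15, 17], are built by alternating matrix multiplication with an entrywise non-linearity. The non-linearity destroys convexity, so results on general Lipschitz functions have followed the first version. The most general ones we know are due to Adamczak [1]. He assumes that the data, weights and biases jointly have subgaussian concentration for all Lipschitz functions, with a constant $\rho$. He deduces that the feature matrix has the same property when the activations are bounded, and he obtains related inequalities when they are not. The assumption is restrictive. An $n\times n$ matrix of random signs has $\rho\ge c\sqrt n$, so these theorems give no dimension-free bound for binary weights.

We show that the conclusion holds even though the assumption fails. Our results contain Theorems 3.1, 3.7 and 3.10 of [1] and extend them in three directions.

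1. The data and weights may have arbitrary independent subgaussian entries. When the dimensions are proportional, the tail bounds keep their form, also with weights shared between layers.
2. For independent layers the dependence on the depth $L$ is explicit, whereas in [1] it is unspecified. For ReLU networks at He initialization the fluctuations are of order at most $\sqrt L$.
3. For the variance, four moments suffice, and no smaller moment does.

Some particular functionals were understood before. Spectral statistics of matrices with independent rows, which corresponds to one layer with fixed data, are treated in [10]. Single entries of the kernel of deep Gaussian ReLU networks are treated in [6, 8], and Gaussian approximation with general weights and finitely many inputs in [7]. The role of the sum of reciprocal widths is known from [11].

Our main tool is a variant of Marton's coupling [16]. Closely related couplings for subgaussian variables were used by Hu [12], for convex functions of random tensors (see also [13]). We split the displacement of the coupling into a drift and a martingale. The drift has small Euclidean norm. The martingale may be large, but orthogonality makes it small after multiplication by a matrix whose mass is spread over its rows. The layer-by-layer comparison of two networks, and the averaging over independent layers, follow [1].

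Section 2 describes the model. Section 3 states the results and discusses their optimality. The proofs are in Section 4, except for one moment computation, which is in the Appendix.

## 2. Notation and setting

### 2.1. Preliminary notation

Functions act on matrices entrywise, and Lipschitz constants refer to the Hilbert–Schmidt norm. For a matrix $u$ with rows $u_j$ we put
$$\|u\|_{4,2}=\Big(\sum_j\|u_j\|_2^4\Big)^{1/4}\le\|u\|_{HS}.$$
For a real random variable $V$, $\|V\|_p$ is its $L_p$ norm and $\|V\|_{\psi_2}=\inf\{b>0:\mathbb Ee^{V^2/b^2}\le2\}$. Relative entropy is denoted by $H(\nu|\mu)$, and $\mathbf 1$ is the all-ones vector in $\mathbb R^n$. The positive constants $C,c$ may change from line to line.

### 2.2. Main setting

We use the model of [1]. Let $L\ge1$. The data form a random $n_0\times n$ matrix $X$. For $0\le\ell<L$, layer $\ell$ has an $n_{\ell+1}\times n_\ell$ weight matrix $W_\ell$, a bias $B_\ell\in\mathbb R^{n_{\ell+1}}$ and an activation $\sigma_\ell$. Set
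$$Z_0=\frac X{\sqrt{n_0}},\qquad Z_{\ell+1}=\Phi_\ell(Z_\ell),\qquad \Phi_\ell(z)=\frac{\sigma_\ell(W_\ell z+B_\ell\mathbf 1^T)}{\sqrt{n_{\ell+1}}}.$$
Throughout, **$F:\mathbb R^{n_L\times n}\to\mathbb R$ is an arbitrary 1-Lipschitz function.**

### 2.3. Assumptions on the distribution

A random vector $\mathbf Y$ has the *concentration property* with constant $\rho$ if, for all 1-Lipschitz $G$ and all $t>0$,
$$\mathbb P(|G(\mathbf Y)-\operatorname{Med}G(\mathbf Y)|\ge t)\le2e^{-t^2/\rho^2}.\tag{2.1}$$

A collection of random matrices $(M_i)$ and bias vectors $(B_j)$ is *of type $(\rho,K)$* if $M_i=Y_i+\Xi_i$, where:

- The matrices $Y_i$ are centered, and $\mathbf Y=((Y_i),(B_j))$ satisfies (2.1).
- Each entry of each $\Xi_i$ is either zero or one of the variables $\xi_1,\dots,\xi_N$, and no $\xi_a$ occurs twice in the same matrix.
- The $\xi_a$ are centered, independent of each other and of $\mathbf Y$, and $\|\xi_a\|_{\psi_2}\le K$.

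**Examples.** The case $K=0$ is the setting of [1]. The case $Y_i=0$ covers data and weights with independent subgaussian entries, such as random signs or quantized Gaussians, with zero or Gaussian biases. A variable $\xi_a$ may occur in several matrices, so $W_2=W_1$ and $W_1=W_0^T$ are allowed.

## 3. Main results

Put
$$\alpha=\max_{1\le\ell\le L}\frac n{n_\ell},\qquad \omega^2=\alpha+\frac1{n_0}+K^2(1+\sqrt\alpha)\sqrt{\frac n{n_0}}.$$
Thus $\omega$ is bounded whenever $n_0,\dots,n_L$ are at least proportional to $n$.

### 3.1. Bounded activation function

**Assumption B1**

1. $(X,(W_\ell,B_\ell)_{\ell<L})$ is of type $(\rho,K)$.
2. Each $\sigma_\ell$ is $\lambda$-Lipschitz and $\|\sigma_\ell\|_\infty\le\kappa$.
3. $n_{\ell-1}\le\beta n_\ell$ for $1\le\ell\le L$.

**Theorem 3.1.** *Under Assumption B1 there is $c>0$, depending only on $L,\rho,K,\lambda,\kappa,\beta$, such that for all $t>0$,*
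$$\mathbb P(|F(Z_L)-\operatorname{Med}F(Z_L)|\ge t)\le2\exp(-ct^2/\omega^2).\tag{3.1}$$

For $K=0$ this is [1, Theorem 3.1], with the dependence on $\alpha$ and $n_0$ written out. As usual, the median may be replaced by the mean.

Let $\gamma_1,\dots,\gamma_n$ be the square roots of the eigenvalues of the conjugate kernel $Z_L^TZ_L$, and let $S_f=\sum_if(\gamma_i)$. If $f$ is 1-Lipschitz, the Hoffman–Wielandt inequality shows that $S_f/\sqrt n$ is a 1-Lipschitz function of $Z_L$. This gives the following corollary; the later theorems apply to $S_f$ in the same way.

**Corollary 3.2.** *Under Assumption B1, for 1-Lipschitz $f$ and $t>0$,*
$$\mathbb P(|S_f-\mathbb ES_f|\ge t)\le2\exp\big(-ct^2/(n\omega^2)\big).$$

### 3.2. General Lipschitz activation function

**Assumption B2**

1. Items 1 and 3 of B1 hold, and the biases are centered.
2. Each $\sigma_\ell$ is $\lambda$-Lipschitz and $|\sigma_\ell(0)|\le\tau$.
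3. Either $K=0$, or for each $1\le\ell<L$ the rows of $Z_\ell$ are identically distributed.

Item 3 holds, for instance, in recurrent networks. Suppose that each of $W_1,\dots,W_{L-1}$ equals $W$ or $W^T$, and that $X,W_0,W$ and the biases are independent, each with i.i.d. entries. Then a simultaneous permutation of the neurons in all layers preserves the law of the network.

**Theorem 3.3.** *Under Assumption B2 there is $c>0$, depending only on $L,\rho,K,\lambda,\tau,\beta$, such that for all $t>0$,*
$$\mathbb P(|F(Z_L)-\operatorname{Med}F(Z_L)|\ge t)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\omega^2},\Big(\frac n\alpha\Big)^{\frac L{L+1}}\Big(\frac t\omega\Big)^{\frac2{L+1}}\Big\}\Big).$$
*If also $\|\sigma_{L-1}\|_\infty\le\kappa$, then (3.1) holds, with $c$ depending in addition on $\kappa$.*

### 3.3. Independent layers

For independent layers we need neither $\beta$ nor a condition on the rows.

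**Assumption B3**

1. $X,(W_0,B_0),\dots,(W_{L-1},B_{L-1})$ are independent and centered, and each is of type $(\rho,K)$.
2. Each $\sigma_\ell$ is $\lambda$-Lipschitz and $|\sigma_\ell(0)|\le\tau$.

Let $\chi\ge1$ satisfy, for all $\ell,z,z'$,
$$\mathbb E\|\Phi_\ell(z)-\Phi_\ell(z')\|_{HS}^2\le\chi^2\|z-z'\|_{HS}^2.$$
One can always choose $\chi$ depending only on $\rho,K,\lambda$. Put $\delta_\ell=(\mathbb E\|\Phi_\ell(0)\|_{HS}^2/n)^{1/2}$, $\delta=\sum_\ell\delta_\ell$ and
$$\Omega^2=\sum_{\ell=1}^L\frac n{n_\ell}+\frac1{n_0}+K^2\Big(1+\sqrt{\frac n{n_1}}\Big)\sqrt{\frac n{n_0}}.$$

**Theorem 3.4.** *Under Assumption B3 there is $C$, depending only on $\rho,K,\lambda,\tau$ and not on $L$, such that for all $p\ge1$,*
$$\|F(Z_L)-\mathbb EF(Z_L)\|_p\le C\chi^L(1+\delta)\,\Omega\sqrt p\,\Big(1+\frac p{nn_0}\Big)^{1/2}\prod_{\ell=1}^{L-1}\Big(1+\frac{Cp}{n_\ell}\Big)^{1/2}.$$

For fixed $L$ and $K=0$, Markov's inequality recovers [1, Theorem 3.10].

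If the entries in each row of $W_\ell$ are uncorrelated with variance at most $s^2$, we may take $\chi=\max(1,\lambda s)$. If in addition $\sigma_\ell(x)=x_+$ and $(W_\ell,B_\ell)$ has a symmetric law, we may take $\chi=\max(1,s/\sqrt2)$, because
$$(a_+-b_+)^2+((-a)_+-(-b)_+)^2\le(a-b)^2.$$
Hence $\chi=1$ and $\delta=0$ in the next statement, which follows by applying Theorem 3.4 with $p=ct^2/L$.

**Corollary 3.5.** *Assume B3, with no biases, $L\le n$ and $n_0,\dots,n_L\ge n$. Suppose that the activation is ReLU and the weights are independent and symmetric with variance 2, or that it is $\tanh$ and the weights are independent with variance 1. Then, with $c=c(\rho,K)$,*
$$\mathbb P(|F(Z_L)-\mathbb EF(Z_L)|\ge t)\le2\exp(-ct^2/L),\qquad0<t\le\sqrt n.$$

**Theorem 3.6.** *Assume B3 with the condition $\|\xi_a\|_{\psi_2}\le K$ weakened to $\|\xi_a\|_4\le K$. Then, with $C=C(\rho,K,\lambda,\tau)$,*
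$$\operatorname{Var}F(Z_L)\le C\chi^{2L}(1+\delta)^2\Omega^2.$$

We do not address the faster rate that [1, Theorem 3.14] obtains for odd activations and $K=0$.

### 3.4. Discussion of optimality and of the assumptions

Let $\varepsilon$ be uniform on $\{-1,1\}^m$. The distance from $\varepsilon$ to $\{y\in\{-1,1\}^m:\sum y_i\le0\}$ vanishes with probability at least $1/2$, and its square is at least $2\sum\varepsilon_i$. Therefore
$$\text{some 1-Lipschitz function of }\varepsilon\text{ has variance at least }c\sqrt m.\tag{3.2}$$
This justifies the claim about $\rho$ in the Introduction. In the examples below the dimensions are large and, unless stated otherwise, all equal to $n$. Weights and biases that are not mentioned are zero, and $\sigma(x)=\max(-1,\min(x,1))$.

**The scale $\omega$.** For proportional dimensions, fluctuations of constant order already occur with Gaussian weights [1, Section 3.6]. The additional term in $\omega$ is also needed. Take $L=n_0=1$, $\sigma_0=\sigma$, $W_0=w$ and $X=x^T$, where $w\in\mathbb R^{n_1}$ and $x\in\mathbb R^n$ are independent vectors of random signs. Then $Z_1=wx^T/\sqrt{n_1}$. For any sign vectors $w',x'$,
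$$\|wx^T-w'x'^T\|_{HS}^2\ge2n(n_1-|\langle w,w'\rangle|)\ge2n\Big|\big|\textstyle\sum w_i\big|-\big|\sum w_i'\big|\Big|.$$
So the distance from $Z_1$ to the set of its values with $|\sum w_i|\le\sqrt{n_1}$ has variance at least $c\sqrt{\alpha n}$. Exchanging $w$ and $x$ gives a function with variance at least $c\sqrt n$. The larger of the two is of order $\omega^2$.

**Biases.** Let $L=1$, $\sigma_0=\sigma$ and $B_0=\varepsilon$. Then $Z_1=\varepsilon\mathbf 1^T/\sqrt n$ is an isometric image of $\varepsilon$. By (3.2), the biases cannot be assumed merely to have independent subgaussian entries.

**Convex concentration.** Let $L=2$, $\sigma_0\equiv1$, $\sigma_1=\sigma$ and $W_1=\varepsilon\mathbf 1^T/\sqrt n$. Again $Z_2=\varepsilon\mathbf 1^T/\sqrt n$. The matrix $W_1$ has independent rows, each satisfying (2.1), and by [18] its convex Lipschitz functions have dimension-free concentration. So neither property can replace our assumption.

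**Item 3 of B2.** Let $L=3$, with identity activations. Take $B_0=v$ uniform on $\sqrt nS^{n-1}$, $W_1=e_1v^T$, and an independent matrix $W_2$ of random signs with first column $\varepsilon$. Then $Z_2=e_1\mathbf 1^T$ and $Z_3=\varepsilon\mathbf 1^T/\sqrt n$. So this item cannot be dropped.

**Depth.** Let $2\le L\le n$ and $\sigma_0\equiv1$. Let the other activations be the identity and the weights be standard Gaussian, so that $\chi=\delta=1$. Then $\|Z_L\|_{HS}/\sqrt n$ is a product of $L-1$ independent copies of $\|g\|_2/\sqrt n$, where $g$ is standard Gaussian in $\mathbb R^n$. Hence
$$\operatorname{Var}\|Z_L\|_{HS}\ge n\big(1-(1-c/n)^{L-1}\big)\ge c'L,$$
which matches Theorems 3.4 and 3.6.

**Moments.** Let $2\le r<4$ and $L=1$, with the identity activation and $X$ a matrix of random signs. Let the i.i.d. entries of $W_0$ equal $\pm n^{2/r}$ with probability $n^{-2}/2$ each, and zero otherwise. Their $r$-th absolute moment is 1. Yet $\|Z_1\|_{HS}$ takes each of the values $0$ and $n^{2/r-1/2}$ with probability bounded below, so its variance diverges.

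## 4. Proofs

### 4.1. Auxiliary lemmas

In this subsection constants depend only on $\rho$ and $K$. We use the following standard facts [5, 19].

**(F1)** Under (2.1), $\|G(\mathbf Y)-\mathbb EG(\mathbf Y)\|_{\psi_2}\le C$ for 1-Lipschitz $G$.

**(F2)** If $\|V-\mathbb E_\mu V\|_{\psi_2}\le b$ under $\mu$, then $\mathbb E_\nu V-\mathbb E_\mu V\le Cb\sqrt{H(\nu|\mu)}$. By Kantorovich duality, a law $\mu$ satisfying (2.1) can therefore be coupled with $\nu$ so that $\mathbb E\|\mathbf Y-\mathbf Y'\|_2\le C\sqrt{H(\nu|\mu)}$ (see [3]).

**(F3)** If $W$ is an $m\times k$ matrix of type $(\rho,K)$, then $\|\operatorname{tr}A^TW\|_{\psi_2}\le C\|A\|_{HS}$ for deterministic $A$. Summing squares of coordinates, each row $W_i$ satisfies $\big\|\|W_iz\|_2\big\|_{\psi_2}\le C\|z\|_{HS}$. By a net argument,
$$\mathbb P\big(\|W\|_{op}>C(\sqrt m+\sqrt k+\sqrt p)\big)\le e^{-p},\qquad p>0.$$

We start with a one-dimensional coupling. It resamples slightly more often than the maximal coupling, which keeps the second moment of the new value under control. The estimate used for this is a weighted Pinsker inequality as in [4].

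**Lemma 4.1.** *Let $\mu$ and $\nu=f\mu$ be probability measures on $\mathbb R$, with $\int e^{x^2}d\mu\le2$ and $H=H(\nu|\mu)<\infty$. There are a function $q:\mathbb R\to[0,1]$ and a probability measure $\pi$ such that*
$$\nu=(1-q)\mu+\Big(\int q\,d\mu\Big)\pi,\qquad\int q^2d\mu\le6H,\qquad\int x^2d\pi\le4+H.$$

*Proof.* If $H=0$, take $q=0$ and $\pi=\mu$. Otherwise let $\theta=\min(\sqrt H,1)$ and
$$q=(1-f)_++\theta\min(f,1),\qquad\pi=\frac{(f-1)_++\theta\min(f,1)}{\int q\,d\mu}\,\mu.$$
Then $\theta\le q\le1$ and the identity for $\nu$ holds.

Write $H=\int\varphi(f)d\mu$ with $\varphi(t)=t\ln t-t+1\ge0$. Since $\varphi(t)\ge(1-t)_+^2/2$, we get $\int q^2d\mu\le4H+2\theta^2\le6H$.

Apply Young's inequality $vy\le\varphi(1+v)+e^y-1-y$ with $v=(f-1)_+$ and $y=\theta x^2$. As $e^{\theta x^2}-1-\theta x^2\le\theta^2e^{x^2}$, this gives
$$\theta\int x^2(f-1)_+d\mu\le H+2\theta^2.$$
Since $\int x^2d\mu\le1$ and $\int q\,d\mu\ge\theta$, we conclude that $\int x^2d\pi\le H/\theta^2+3\le4+H$. ∎

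The next lemma is the key step. For $u=\mathrm{Id}$, part (b) is a known estimate, proved for example in [12]. We need the dependence on $u$, and also the case in which $u$ is itself random.

**Lemma 4.2.** *Let $\mathbf Y$ and $\xi=(\xi_a)$ be as in Section 2.3, with joint law $\mu$, and let $H(\nu|\mu)\le h<\infty$. There is a coupling of $(\mathbf Y,\xi)\sim\mu$ and $(\mathbf Y',\xi')\sim\nu$ with the following properties. Here $\Xi$ is any one of the matrices $\Xi_i$, of size $m\times k$, and $\Xi'$ is its counterpart built from $\xi'$.*

*(a) $\mathbb E\|\mathbf Y'-\mathbf Y\|_2\le C\sqrt h$.*

*(b) For deterministic $u\in\mathbb R^{k\times n}$,*
$$\mathbb E\|(\Xi'-\Xi)u\|_{HS}^2\le CK^2\big(h\|u\|_{op}^2+\sqrt{hm}\,\|u\|_{4,2}^2\big).$$

*(c) For every measurable $u=u(\mathbf Y,\xi)\in\mathbb R^{k\times n}$ with $\|u\|_{4,2}\le1$,*
$$\mathbb E\|(\Xi'-\Xi)u\|_{HS}\le CK(h^{1/2}+h^{1/4})(m+k)^{1/4}.$$

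*Proof.* For $K=0$ this is (F2). Otherwise we rescale $\xi$ and assume $K=1$.

**Construction.** Couple $\mathbf Y$ and $\mathbf Y'$ by (F2), which gives (a), and take $\xi$ independent of this pair. Suppose that $\xi'_1,\dots,\xi'_{a-1}$ have been constructed. Apply Lemma 4.1 to the law of $\xi_a$ and to the conditional law, under $\nu$, of this coordinate given $(\mathbf Y',\xi'_{<a})$. Call the resulting objects $H_a,q_a,\pi_a$. Using fresh randomness, set $\xi_a'=\xi_a$ with probability $1-q_a(\xi_a)$, and otherwise draw $\xi'_a$ from $\pi_a$.

Let $\mathcal G_a$ be generated by $\mathbf Y,\mathbf Y'$ and $(\xi_b,\xi'_b)_{b\le a}$, and let $\mathcal H_a=\mathcal G_a\vee\sigma(\xi)$. Since $\xi_a$ is independent of $\mathcal G_{a-1}$, the variable $\xi_a'$ has the required conditional law. Thus $(\mathbf Y',\xi')\sim\nu$, and the chain rule for entropy gives $\sum_a\mathbb EH_a\le h$.

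Put $\Delta_a=\xi_a'-\xi_a$, $\zeta_a=1+|\xi_a|$ and $s_a=q_a(\xi_a)+\sqrt{H_a}$. Lemma 4.1 gives $\mathbb E(s_a^2|\mathcal G_{a-1})\le14H_a$ and
$$\mathbb E(|\Delta_a|\,|\,\mathcal H_{a-1})\le2s_a\zeta_a,\qquad\mathbb E(\Delta_a^2|\mathcal H_{a-1})\le8s_a\zeta_a^2+2s_a^2.\tag{4.1}$$
By the Cauchy–Schwarz inequality,
$$\mathbb E(|\Delta_a|\,|\,\mathcal G_{a-1})\le C\sqrt{H_a},\qquad\mathbb E(\Delta_a^2|\mathcal G_{a-1})\le C(\sqrt{H_a}+H_a).\tag{4.2}$$
From now on we index these variables by the position $(i,j)$ of $\xi_a$ in $\Xi$, setting them to zero where $\Xi$ has a zero entry. Write $r_j=\|u_j\|_2$.

**Part (b).** Decompose $\Xi'-\Xi=D+M$, where $D$ has entries $\mathbb E(\Delta_a|\mathcal G_{a-1})$. By (4.2),
$$\mathbb E\|Du\|_{HS}^2\le\|u\|_{op}^2\,\mathbb E\|D\|_{HS}^2\le Ch\|u\|_{op}^2.$$
The entries of $M$ are distinct martingale differences, hence orthogonal. Therefore
$$\mathbb E\|Mu\|_{HS}^2=\sum_{i,j}r_j^2\,\mathbb EM_{ij}^2\le C\sum_{i,j}r_j^2\,\mathbb E(\sqrt{H_{ij}}+H_{ij})\le C\big(\sqrt{hm}\,\|u\|_{4,2}^2+h\|u\|_{op}^2\big),$$
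by the Cauchy–Schwarz inequality and $r_j\le\|u\|_{op}$.

**Part (c).** Now let $D$ have entries $\mathbb E(\Delta_a|\mathcal H_{a-1})$, and again write $\Xi'-\Xi=D+M$. Let $S^2=\sum s_{ij}^2$, so that $\mathbb ES^2\le14h$.

Let $\Gamma^4$ be the largest row or column sum of the matrix $(\zeta_{ij}^4)$. These sums have means at most $C(m+k)$, and their variances add up to at most $Cmk$. Hence $\mathbb E\Gamma^4\le C(m+k)$.

By (4.1) and $\sum r_j^4\le1$,
$$\|Du\|_{HS}^2\le4\sum_i\Big(\sum_js_{ij}\zeta_{ij}r_j\Big)^2\le4\sum_i\Big(\sum_js_{ij}^2\Big)\Big(\sum_j\zeta_{ij}^4\Big)^{1/2}\le4S^2\Gamma^2.$$
So $\mathbb E\|Du\|_{HS}\le C\sqrt h\,(m+k)^{1/4}$. Since $u$ is bounded and $\mathcal H_0$-measurable, orthogonality still applies to $Mu$, and
$$\mathbb E\|Mu\|_{HS}^2\le8\,\mathbb E\sum_{i,j}(s_{ij}\zeta_{ij}^2+s_{ij}^2)r_j^2\le8\,\mathbb E(S\Gamma^2+S^2)\le C\big(\sqrt{h(m+k)}+h\big).\qquad∎$$

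**Lemma 4.3.** *Let $(W,B)$ be of type $(\rho,K)$, with $W$ of size $m\times k$. Let $u\in\mathbb R^{k\times n}$ be deterministic, let $G$ be 1-Lipschitz, and let $V=G(Wu+B\mathbf 1^T)$. Put*
$$a=(\|u\|_{op}^2+n)^{1/2},\qquad b=Km^{1/4}\|u\|_{4,2}.$$
*If $\nu$ has entropy $h$ relative to the law of $(\mathbf Y,\xi)$, then*
$$\mathbb E_\nu V-\mathbb EV\le C\big(a\sqrt h+b\min(h^{1/2},h^{1/4})\big).$$
*If there is no bias, one may take $a=\|u\|_{op}$.*

*Proof.* Lemma 4.2(a),(b) gives $|\mathbb E_\nu V-\mathbb EV|\le C(a\sqrt h+bh^{1/4})$, which settles the case $h\ge1$.

Apply this bound to the measure obtained by conditioning on $\{V-\mathbb EV\ge t\}$. If this event has probability $e^{-h'}$, the entropy is $h'$, so $t\le C(a+b)(1+\sqrt{h'})$. The lower tail is treated in the same way. Thus $\|V-\mathbb EV\|_{\psi_2}\le C(a+b)$, and (F2) settles the case $h<1$. ∎

### 4.2. Dependent layers

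In this subsection constants may depend on $L,\rho,K,\lambda,\beta$, and on $\kappa$ or $\tau$ when these appear in the assumptions. Define
$$\Lambda_L=\frac1{\sqrt{n_0}}+K\Big(\frac n{n_0}\Big)^{1/4}+\max_{0\le\ell<L}\Big(\frac{\sqrt n+\mathbb E\|Z_\ell\|_{HS}}{n_{\ell+1}^{1/2}}+K\frac{\mathbb E\|Z_\ell\|_{4,2}}{n_{\ell+1}^{1/4}}\Big).$$

**Proposition 4.4.** *Assume items 1 and 3 of B1, and let the activations be $\lambda$-Lipschitz. Then for $p\ge1$,*
$$\mathbb P\Big(|F(Z_L)-\operatorname{Med}F(Z_L)|\ge C\Lambda_L\sqrt p\,\big(1+\sqrt{\alpha p/n}\big)^L\Big)\le2e^{-p}.$$

*Proof.* Suppose that $A=\{F(Z_L)\ge\operatorname{Med}F(Z_L)+t\}$ has probability at least $e^{-p}$. Let $\nu=\mu(\cdot|A)$, so that $\nu\le e^p\mu$ and $H(\nu|\mu)\le p$. Take the coupling of Lemma 4.2, and mark by primes the network built from $(\mathbf Y',\xi')$.

For $C$ large enough, each of the following $4L+2$ inequalities, with $0\le\ell<L$, fails with probability at most $1/(10L+10)$:
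$$\|\mathbf Y'-\mathbf Y\|_2\le C\sqrt p,\qquad\|Z_0'-Z_0\|_{HS}\le C\Lambda_L\sqrt p,$$
$$\|Z_\ell\|_{HS}\le C\,\mathbb E\|Z_\ell\|_{HS},\qquad\|Z_\ell\|_{4,2}\le C\,\mathbb E\|Z_\ell\|_{4,2},$$
$$\|(\Xi_\ell'-\Xi_\ell)Z_\ell\|_{HS}\le CK\sqrt p\,n_{\ell+1}^{1/4}\|Z_\ell\|_{4,2},\qquad\|W_\ell'\|_{op}\le C(\sqrt{n_{\ell+1}}+\sqrt p).$$
The first five follow from Markov's inequality. For the first line we use Lemma 4.2(a), and Lemma 4.2(b) with $u=\mathrm{Id}_n$. For the fifth inequality we use Lemma 4.2(c) with $u=Z_\ell/\|Z_\ell\|_{4,2}$ (and $u=0$ if $Z_\ell=0$). The sixth follows from (F3) and $\nu\le e^p\mu$. The last two also use $n_\ell\le\beta n_{\ell+1}$.

Hence, with positive probability, all these inequalities hold together with $F(Z_L)\le\operatorname{Med}F(Z_L)$. On this event we use the identity
$$W_\ell'Z_\ell'-W_\ell Z_\ell=W_\ell'(Z_\ell'-Z_\ell)+(Y_\ell'-Y_\ell)Z_\ell+(\Xi_\ell'-\Xi_\ell)Z_\ell$$
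and the bound $\|(B_\ell'-B_\ell)\mathbf 1^T\|_{HS}\le C\sqrt{np}$. They give
$$\|Z_{\ell+1}'-Z_{\ell+1}\|_{HS}\le C\big(1+\sqrt{\alpha p/n}\big)\|Z_\ell'-Z_\ell\|_{HS}+C\Lambda_L\sqrt p.$$
Since $F(Z_L')\ge\operatorname{Med}F(Z_L)+t$ almost surely, iteration yields
$$t\le\|Z_L'-Z_L\|_{HS}\le C\Lambda_L\sqrt p\,\big(1+\sqrt{\alpha p/n}\big)^L.$$
For larger $t$ we must therefore have $\mathbb P(A)<e^{-p}$. The same argument applies to $-F$. ∎

*Proof of Theorem 3.1.* The entries of $X$ have bounded fourth moments, so
$$\mathbb E\|Z_0\|_{HS}^2\le Cn,\qquad\mathbb E\|Z_0\|_{4,2}^4\le Cn^2/n_0.\tag{4.3}$$
For $\ell\ge1$ the entries of $Z_\ell$ are bounded by $\kappa/\sqrt{n_\ell}$. Thus $\|Z_\ell\|_{HS}^2\le\kappa^2n$ and $\|Z_\ell\|_{4,2}^4\le\kappa^4n^2/n_\ell$. It follows that $\Lambda_L\le C\omega$.

We have $|F(Z_L)-\operatorname{Med}F(Z_L)|\le2\kappa\sqrt n$, so we may assume $t\le2\kappa\sqrt n$. Take $p=ct^2/\omega^2$ with $c$ small. Since $\omega^2\ge\alpha$, we get $\alpha p/n\le4c\kappa^2$. If $p\ge1$, Proposition 4.4 gives (3.1). If $p<1$, (3.1) is trivial once $c$ is replaced by $c\ln2$. ∎

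*Proof of Theorem 3.3.* We again show that $\Lambda_L\le C\omega$. We have
$$\|Z_{\ell+1}\|_{HS}\le\tau\sqrt n+\lambda n_{\ell+1}^{-1/2}\big(\|W_\ell\|_{op}\|Z_\ell\|_{HS}+\sqrt n\|B_\ell\|_2\big).$$
Each fixed moment of $\|W_\ell\|_{op}/\sqrt{n_{\ell+1}}$, $\|B_\ell\|_2/\sqrt{n_{\ell+1}}$ and $\|Z_0\|_{HS}/\sqrt n$ is bounded. Hölder's inequality therefore gives $\mathbb E\|Z_\ell\|_{HS}\le C\sqrt n$. This suffices if $K=0$.

If $K>0$, we use induction on the depth. By (4.3), $\Lambda_1\le C\omega$. Suppose that $\Lambda_\ell\le C\omega$ for some $1\le\ell<L$, and let $r$ be the norm of the first row of $Z_\ell$. The rows are identically distributed, so
$$\operatorname{Med}r\le2\mathbb Er\le2n_\ell^{-1/2}\mathbb E\|Z_\ell\|_{HS}\le C\sqrt\alpha.$$
Also, $r$ is a 1-Lipschitz function of $Z_\ell$. Proposition 4.4 for the first $\ell$ layers, together with $\alpha/n\le1$, gives $\|r-\operatorname{Med}r\|_4\le C\omega$. Hence
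$$\mathbb E\|Z_\ell\|_{4,2}\le n_\ell^{1/4}\|r\|_4\le Cn_{\ell+1}^{1/4}\omega,$$
and so $\Lambda_{\ell+1}\le C\omega$.

The first assertion now follows from Proposition 4.4, with $p$ a small multiple of the minimum in the statement. The second follows as in the proof of Theorem 3.1. ∎

### 4.3. Independent layers

From now on constants depend only on $\rho,K,\lambda,\tau$. Put $U_\ell=(\|Z_\ell\|_{HS}^2+n)^{1/2}$. The following lemma is proved in the Appendix.

**Lemma 4.5.** *Assume B3 and let $p\ge2$. Fix $\ell$ and $z\in\mathbb R^{n_\ell\times n}$, and put $m=n_{\ell+1}$ and $U=(\|z\|_{HS}^2+n)^{1/2}$.*

*(a) $\big\|(\|\Phi_\ell(z)\|_{HS}^2+n)^{1/2}\big\|_p\le(1+C_0p/m)^{1/2}(\chi U+\delta_\ell\sqrt n)$, where $C_0\ge1$ is a constant.*

*(b) $\big\|(\|\Phi_\ell(z)\|_{4,2}-CUm^{-1/4})_+\big\|_p\le CU\sqrt{p/m}$.*

*(c) $\|U_0\|_p\le C(\sqrt n+\sqrt{p/n_0})$ and $\big\|(\|Z_0\|_{4,2}-C\sqrt n\,n_0^{-1/4})_+\big\|_p\le C\sqrt{p/n_0}$.*

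Define $g_L=F$ and $g_\ell(z)=\mathbb Eg_{\ell+1}(\Phi_\ell(z))$. Then $g_\ell$ is $\chi^{L-\ell}$-Lipschitz, and we have the martingale decomposition
$$F(Z_L)-\mathbb EF(Z_L)=\sum_{\ell=-1}^{L-1}D_\ell,\tag{4.4}$$
where $D_{-1}=g_0(Z_0)-\mathbb EF(Z_L)$ and $D_\ell=g_{\ell+1}(Z_{\ell+1})-g_\ell(Z_\ell)$ for $\ell\ge0$. Note that $g_{\ell+1}(Z_{\ell+1})$ is a $\lambda\chi^{L-\ell-1}n_{\ell+1}^{-1/2}$-Lipschitz function of $W_\ell Z_\ell+B_\ell\mathbf 1^T$.

*Proof of Theorem 3.4.*

**1. Moments of the layers.** Fix $p\ge2$ and put
$$\Pi_\ell=\Big(1+\frac p{nn_0}\Big)^{1/2}\prod_{j=1}^\ell\Big(1+\frac{C_0p}{n_j}\Big)^{1/2},\qquad A_\ell=\chi^\ell(1+\delta)\sqrt n\,\Pi_\ell.$$
Iterating Lemma 4.5(a), starting from (c), gives $\|U_\ell\|_p\le CA_\ell$. For $\ell\ge1$ let $x_\ell=\min(1,p/n_\ell)$. Part (b), applied conditionally, gives
$$\|Z_\ell\|_{4,2}\le CU_{\ell-1}n_\ell^{-1/4}+R_\ell,\qquad\|R_\ell\|_p\le CA_{\ell-1}\sqrt{p/n_\ell}\le CA_\ell\sqrt{x_\ell}.\tag{4.5}$$

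**2. Change of measure.** Realize the data and the layers on the product of their underlying spaces, and give the data the index $-1$. Suppose that $\{F(Z_L)-\mathbb EF(Z_L)\ge t\}$ has probability $e^{-h}>0$, and let $Q$ be $\mathbb P$ conditioned on this event. Then $t\le\sum_\ell\mathbb E_QD_\ell$. By Hölder's inequality, every random variable $V$ satisfies
$$(\mathbb E_QV^2)^{1/2}\le e^{h/p}\|V\|_p.\tag{4.6}$$
Let $H_\ell$ be the entropy of the $Q$-conditional law of factor $\ell$ given the earlier factors, relative to its law under $\mathbb P$. Put $h_\ell=\mathbb E_QH_\ell$. The chain rule gives $\sum_\ell h_\ell=h$.

Lemma 4.3 with $u=\mathrm{Id}_n$ and no bias gives
$$\mathbb E_QD_{-1}\le C\chi^L\big(n_0^{-1/2}+K(n/n_0)^{1/4}\big)\sqrt h\le C\chi^L\Omega\sqrt h.$$
For $\ell\ge0$, the same lemma applied conditionally with $u=Z_\ell$ gives
$$\mathbb E_QD_\ell\le C\chi^{L-\ell-1}\,\mathbb E_Q\Big(\frac{U_\ell H_\ell^{1/2}}{n_{\ell+1}^{1/2}}+K\frac{\|Z_\ell\|_{4,2}}{n_{\ell+1}^{1/4}}\min(H_\ell^{1/2},H_\ell^{1/4})\Big).\tag{4.7}$$

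**3. Summation.** Let $1\le\ell<L$ and insert (4.5) into (4.7). Bound the minimum by $H_\ell^{1/4}$ in the term containing $R_\ell$, and by $H_\ell^{1/2}$ in the other term. With $A=\chi^L(1+\delta)\sqrt n\,\Pi_{L-1}$, the Cauchy–Schwarz inequality and (4.6) give
$$\begin{aligned}\mathbb E_QD_\ell&\le Ce^{h/p}A\Big[\big(n_{\ell+1}^{-1/2}+(n_\ell n_{\ell+1})^{-1/4}\big)\sqrt{h_\ell}+\sqrt{x_\ell}\,(h_\ell/n_{\ell+1})^{1/4}\Big]\\&\le Ce^{h/p}A\Big[\big(n_\ell^{-1/2}+n_{\ell+1}^{-1/2}\big)\sqrt{h_\ell}+x_\ell\Big].\end{aligned}$$
Let $T=\sum_{\ell=1}^L1/n_\ell$, so that $\sqrt{nT}\le\Omega$. The terms containing $h_\ell$ in the last bracket sum to at most $2\sqrt{Th}$. Moreover,
$$\sum_{\ell=1}^{L-1}x_\ell\le\sqrt{pT}\Big(\sum_{\ell=1}^{L-1}x_\ell\Big)^{1/2}\le\sqrt{pT}\prod_{\ell=1}^{L-1}(1+x_\ell)^{1/2}.$$
This product can be absorbed into $\Pi_{L-1}$, because $(1+x_\ell)(1+C_0p/n_\ell)\le1+3C_0p/n_\ell$.

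For $\ell=0$ we use Lemma 4.5(c) in place of (4.5). Put $\eta=K(n^2/(n_0n_1))^{1/4}\le\Omega$. Then
$$\begin{aligned}\mathbb E_QD_0&\le C\chi^Le^{h/p}\Big[\Pi_0\sqrt{nh/n_1}+\eta\sqrt h+\eta\Big(\frac p{n^2n_0}\Big)^{1/4}(ph)^{1/4}\Big]\\&\le C\chi^Le^{h/p}\,\Omega\,\Pi_0(\sqrt h+\sqrt p).\end{aligned}$$

**4. Conclusion.** Let $\Theta_p$ denote the right-hand side in Theorem 3.4, with $C$ large. We have shown that
$$t\le\tfrac12\Theta_pe^{h/p}\big(1+\sqrt{h/p}\big)\le\Theta_pe^{2h/p}.$$
Applying this also to $-F$, we obtain
$$\mathbb P(|F(Z_L)-\mathbb EF(Z_L)|\ge t)\le2(\Theta_p/t)^{p/2}.$$
Replace $p$ by $4p$, where now $p\ge1$, and integrate. This gives $\|F(Z_L)-\mathbb EF(Z_L)\|_p\le3\Theta_{4p}$, which is the assertion with a larger $C$. ∎

### 4.4. Finite fourth moments

*Proof of Theorem 3.6.* We first show that, with $V,a,b$ as in Lemma 4.3 but assuming only $\|\xi_a\|_4\le K$,
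$$\operatorname{Var}V\le C(a^2+b^2).\tag{4.8}$$
The conditional mean of $V$ given $\mathbf Y$ is an $a$-Lipschitz function of $\mathbf Y$, so its variance is at most $Ca^2$. It remains to bound $\operatorname{Var}G(\Xi u)$ for 1-Lipschitz $G$. By truncation we may assume that $G$ is bounded, and we may also assume $b>0$.

The Lasry–Lions regularization [14] provides a 1-Lipschitz $C^1$ function $\widetilde G$ with $|G-\widetilde G|\le Cb$, whose gradient is $C/b$-Lipschitz. The constant here does not depend on the dimension.

Write $\Xi u=\sum\Xi_{ij}v_{ij}$ with $v_{ij}=e_iu_j$. Fix all entries except $\Xi_{ij}$, and write $\widetilde G(\Xi u)=\phi(\Xi_{ij})$. The derivative $\phi'$ is $C\|u_j\|_2^2/b$-Lipschitz. Hence, integrating over $\Xi_{ij}$ only,
$$\operatorname{Var}\phi(\Xi_{ij})\le2K^2\phi'(0)^2+\frac{CK^4\|u_j\|_2^4}{b^2}\le4K^2\,\mathbb E\phi'(\Xi_{ij})^2+\frac{CK^4\|u_j\|_2^4}{b^2}.$$
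Now $\phi'(\Xi_{ij})=\langle\nabla\widetilde G(\Xi u),v_{ij}\rangle$, and
$$\sum_{i,j}\langle y,v_{ij}\rangle^2=\|yu^T\|_{HS}^2\le\|u\|_{op}^2\|y\|_{HS}^2.$$
The Efron–Stein inequality therefore gives $\operatorname{Var}\widetilde G(\Xi u)\le4K^2\|u\|_{op}^2+Cb^2$. Since $|G-\widetilde G|\le Cb$, this proves (4.8).

Next, the triangle inequality in $L_2$ gives $\|U_{\ell+1}\|_2\le\chi\|U_\ell\|_2+\delta_\ell\sqrt n$. Thus $\|U_\ell\|_2\le C\chi^\ell(1+\delta)\sqrt n$.

A linear form in the entries of $(W_\ell,B_\ell)$ has $L_4$ norm at most $C$ times the Euclidean norm of its coefficients. By Minkowski's inequality, conditionally on $Z_{\ell-1}$, the norm of each row of $Z_\ell$ has $L_4$ norm at most $CU_{\ell-1}/\sqrt{n_\ell}$. So for $\ell\ge1$,
$$\mathbb E\|Z_\ell\|_{4,2}^2\le C\,\mathbb EU_{\ell-1}^2/\sqrt{n_\ell}.$$
For $\ell=0$ we use (4.3), which needs only four moments. Applying (4.8) conditionally, we get
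$$\mathbb ED_\ell^2\le C\chi^{2L}(1+\delta)^2\Big(\frac n{n_{\ell+1}}+\frac{K^2n}{\sqrt{n_\ell n_{\ell+1}}}\Big),\qquad\ell\ge0.$$
Taking $u=\mathrm{Id}_n$ and no bias gives $\mathbb ED_{-1}^2\le C\chi^{2L}(n_0^{-1}+K^2\sqrt{n/n_0})$. The terms of (4.4) are orthogonal, so summing these bounds completes the proof. ∎

## Appendix A. Proof of Lemma 4.5

We drop the index $\ell$ from $W_\ell=Y_\ell+\Xi_\ell$, $B_\ell$ and $\sigma_\ell$, and use subscripts for rows. Put $V_i=\|\sigma(W_iz+B_i\mathbf 1^T)\|_2$ and $\Sigma=\sum_{i\le m}V_i^2$, so that $\|\Phi_\ell(z)\|_{HS}^2=\Sigma/m$.

**Part (a).** If $\|V-\mathbb EV\|_{\psi_2}\le b$, then
$$\ln\mathbb Ee^{\theta V^2}\le\theta\,\mathbb EV^2+C\theta^2b^2(\mathbb EV^2+b^2),\qquad0\le\theta\le c/b^2.\tag{A.1}$$
To see this, put $\bar V=V-\mathbb EV$ and write $V^2-\mathbb EV^2=2(\mathbb EV)\bar V+(\bar V^2-\mathbb E\bar V^2)$. Then use the Cauchy–Schwarz inequality and the usual Laplace transform bounds for centered subgaussian and subexponential variables.

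Given $(Y,B)$, the $V_i$ are independent, and each differs from a constant by at most $\lambda\|\Xi_iz\|_2$. By (F3), inequality (A.1) applies to them conditionally with $b=CU$. With $V=(\mathbb E_\Xi\Sigma)^{1/2}$ this gives
$$\ln\mathbb E_\Xi e^{\theta\Sigma}\le(\theta+C\theta^2U^2)V^2+C\theta^2mU^4.$$
The variable $V$ is a $\lambda U$-Lipschitz function of $(Y,B)$. By (F1) and a second use of (A.1),
$$\ln\mathbb Ee^{\theta(\Sigma-\mathbb E\Sigma)}\le C\theta^2U^2(\mathbb E\Sigma+mU^2),\qquad0\le\theta\le c/U^2.$$

Let $M=\chi U+\delta_\ell\sqrt n\ge U$ and $S=(\Sigma/m+n)/M^2$. Then $\mathbb ES\le1$, because
$$\mathbb E\Sigma/m+n\le(\chi\|z\|_{HS}+\delta_\ell\sqrt n)^2+n\le M^2.$$
Taking $\theta=s/(mM^2)$, we obtain
$$\mathbb Ee^{s(S-1)}\le e^{Cs^2/m},\qquad0\le s\le s_0:=cm.$$
For $s\le s_0$, the inequality $x\le e^{x-1}$ yields $\|S\|_s\le e^{Cs/m}\le1+C's/m$. For $s>s_0$, the inequality $x^s\le(s/s_0)^se^{s_0x}$ yields $\|S\|_s\le Cs/m$. The choice $s=p/2$ proves (a).

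**Part (b).** We have
$$\sqrt m\,\|\Phi_\ell(z)\|_{4,2}\le\tau\sqrt n\,m^{1/4}+\lambda\|Yz+B\mathbf 1^T\|_{4,2}+\lambda\|\Xi z\|_{4,2}.$$
The norm $\|Yz+B\mathbf 1^T\|_{4,2}$ is a $U$-Lipschitz function of $(Y,B)$. Its mean is at most $CUm^{1/4}$, since the norm of each row has $L_4$ norm at most $CU$. By (F1), its deviation from the mean has $L_p$ norm at most $CU\sqrt p$.

The variables $\|\Xi_iz\|_2$ are independent, with $\psi_2$ norms at most $CU$. They can therefore be coupled with independent standard Gaussians $g_i$ so that $\|\Xi_iz\|_2\le CU(1+|g_i|)$. Gaussian concentration for $(\sum g_i^4)^{1/4}$ then bounds $\|\Xi z\|_{4,2}$ by $CUm^{1/4}$ plus a variable of $L_p$ norm at most $CU\sqrt p$. This proves (b).

**Part (c).** Write $X=Y+\Xi$. The norms $\|\cdot\|_{HS}$ and $\|\cdot\|_{4,2}$ are 1-Lipschitz and monotone in the absolute values of the entries. Apply (F1) to $Y$, and the Gaussian domination just used to the entries of $\Xi$. This shows that $\|X\|_{HS}$ and $\|X\|_{4,2}$ exceed $C\sqrt{nn_0}$ and $C\sqrt n\,n_0^{1/4}$, respectively, by variables of $L_p$ norm at most $C\sqrt p$. Dividing by $\sqrt{n_0}$ gives (c). ∎
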